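\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\haus}{\mathcal{S}}
\newcommand{\de}{\partial}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the improved Lipschitz approximation]
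{A short proof of the improved Lipschitz approximation of $H$-perimeter minimizing boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the two theorems of Monti and Stefani on the approximation of $H$-perimeter minimizing boundaries in $\He^n$, $n\ge2$, by intrinsic Lipschitz graphs. Both follow from one inequality for the difference in height of two boundary points, which we derive from the Gauss--Green formula and the density estimates. The same inequality gives the height estimate of Monti and Vittone with twice the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Sets of finite horizontal perimeter in the Heisenberg group $\He^n$ have had a good structure theory since~\cite{FSS01}, but much less is understood about the regularity of minimizers. In $\R^n$, a standard route to regularity starts by covering most of a minimizing boundary with small excess by a Lipschitz graph, see~\cite[Chapter~23]{Maggi}. Monti~\cite{M14} carried out this step in $\He^n$ with the intrinsic Lipschitz graphs of~\cite{FSS06}. For $n\ge2$, Monti and Stefani~\cite{MS} then obtained two quantitative refinements. The purpose of this paper is to prove both of them by a single elementary argument.

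In the statements, $\W$ is the vertical hyperplane $\{x_1=0\}$, $D_r\subset\W$ is a disk, $C_r=D_r*(-r,r)$ is the cylinder over it, and $\exc(p,r)$ is the excess of $E$ in $p*C_r$ with respect to $\nu=-X_1$. The notation is that of~\cite{MS} and is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{th:first}
Let $n\ge2$. There are constants $c_1(n),\eps_1(n),\delta_1(n)>0$ for which the following holds. Let $E$ minimize the $H$-perimeter in $C_{5124}$, with $0\in\de E$ and $\exc:=\exc(0,5124)\le\eps_1(n)$, and set
\[
M=C_1\cap\de E,\qquad M_0=\Big\{q\in M:\sup_{0<s<256}\exc(q,s)\le\delta_1(n)\Big\}.
\]
Then there is $\phi\colon\W\to\R$ such that, with $\Gamma=\gr(\phi|_{D_1})$,
\begin{gather*}
\sup_\W|\phi|\le c_1(n)\,\exc^{\frac1{2n+1}},\qquad \Lip_H(\phi)\le1,\qquad M_0\subset M\cap\Gamma,\\
\haus^{2n+1}(M\bigtriangleup\Gamma)\le c_1(n)\,\exc,\qquad
\int_{D_1}|\nabla^\phi\phi|^2\,d\leb^{2n}\le c_1(n)\,\exc.
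\end{gather*}
\end{theorem}

This is~\cite[Theorem~1.1]{MS}, except that there the bound on $\sup|\phi|$ has the weaker exponent $\frac1{2(2n+1)}$. The original proof rests on the height estimate of Monti and Vittone~\cite{MV}, which in turn uses a coarea formula for intrinsic rectifiable sets and isoperimetric inequalities on slices. Pinamonti, Stefani and Verzellesi~\cite{PSV} proved a version in a larger class of groups without the height estimate, but it does not bound $\phi$ by a power of the excess.

\begin{theorem}\label{th:second}
Let $n\ge2$. There is a constant $c_2(n)>0$ such that, for $E$ as in Theorem~\ref{th:first} and every $\alpha\in(0,\frac12)$, one can find a Borel set $K\subset D_1$ and $\phi\colon\W\to\R$ with
\begin{gather*}
\leb^{2n}(D_1\setminus K)\le c_2(n)\,\exc^{1-2\alpha},\qquad
\gr(\phi|_K)=\de E\cap\big(K*(-1,1)\big),\\
\Lip_H(\phi)\le c_2(n)\,\exc^\alpha,\qquad
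\haus^{2n+1}\big((\de E\bigtriangleup\gr(\phi))\cap C_1\big)\le c_2(n)\,\exc^{1-2\alpha},\\
\int_{D_1}|\nabla^\phi\phi|^2\,d\leb^{2n}\le c_2(n)\,\exc.
\end{gather*}
\end{theorem}

This is~\cite[Theorem~1.2]{MS}, with the radius $k_2(n)$ equal to $5124$ and with a smallness threshold independent of $\alpha$. In~\cite{MS} it is deduced from the first theorem by a second approximation, modelled on work of De Lellis and Spadaro (see~\cite{DS}). That deduction needs two maximal functions and the Poincar\'e inequality on intrinsic Lipschitz graphs of~\cite{CMPS16}. As in~\cite{MS}, both theorems are proved here for $(\Lambda,r_0)$-minimizers, see Corollary~\ref{cor:final}.

Our starting point is the following inequality for the height $h=x_1$ of two points $p,q\in M$:
\begin{equation}\label{eq:intro}
|h(p)-h(q)|\le c_0(n)\int_{|h(p)-h(q)|}^{64\,d(p,q)}\big(\exc(p,s)^{1/2}+\exc(q,s)^{1/2}\big)\,ds.
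\end{equation}
To prove it, we look at a slab parallel to $\W$ that separates $p$ from $q$. Up to errors controlled by the excess, $E$ fills the slab near the higher point, misses it near the lower point, and has constant density along it. The errors must therefore add up to at least~$1$.

The lower limit of integration in~\eqref{eq:intro} gives the height estimate. The upper limit shows that $h$ has Lipschitz constant of order $\sqrt\eta$ on the set where the excess is at most $\eta$ at all scales. The two theorems are then two choices of $\eta$ in one construction. We use neither the height estimate of~\cite{MV} nor the inequality of~\cite{CMPS16}, and there is no compactness argument. What we quote is stated in Section~\ref{sec:prelim}: the representation and locality of the perimeter, the density estimates, and the area formula with its gradient bound. These facts hold in $\He^1$ as well, where the height estimate is false~\cite[Proposition~3.7]{M14}.

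Several ingredients have earlier sources. Commutators are used to show that sets with constant normal are flat in~\cite{FSS01} and~\cite[Proposition~3.6]{M14}, and Lemma~\ref{lem:translation} is a quantitative form of that idea. Slices parallel to $\W$ are central in~\cite{MV}. Averaging over translations is the usual way to prove Poincar\'e inequalities on groups~\cite{Var}, and telescoping over dyadic scales is classical~\cite{HK}. Comparison along horizontal paths and averages over regions of growing tangential size also appear in Verzellesi's recent work on blow-ups in Carnot groups~\cite{Ver}. We extend graphs by means of McShane's formula~\cite{McS}; for related extensions through metric cones and level sets, see~\cite{NY,Vit,DL}. The covering argument and the energy estimate in Section~\ref{sec:approx} follow~\cite{Maggi,MS}.

\section{Preliminaries}\label{sec:prelim}

This section contains the definitions and the known results that we need. Throughout, $n\ge2$, and $a\lesssim b$ means that $a\le cb$ with $c$ depending only on $n$.

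\subsection{The Heisenberg group}

On $\He^n=\mathbb C^n\times\R$, with $z=x+iy$, we use the product and the norm
\[
(z,t)*(z',t')=\Big(z+z',\,t+t'+2\,\mathrm{Im}\sum_{j=1}^n z_j\bar z_j'\Big),\qquad
\|(z,t)\|=\max\{|z|,|t|^{1/2}\}.
\]
The distance $d(p,q)=\|p^{-1}*q\|$ has open balls $B_r(p)$, with $B_r=B_r(0)$, and defines the spherical Hausdorff measure $\haus^{2n+1}$. The Lebesgue measure of $A\subset\He^n$ is written $|A|$; it is invariant under left and right translations. The left invariant fields $X_j=\de_{x_j}+2y_j\de_t$ and $Y_j=\de_{y_j}-2x_j\de_t$ are taken as an orthonormal frame of the horizontal bundle.

The height $h(z,t)=x_1$ is a $1$-Lipschitz homomorphism with kernel $\W\equiv\R^{2n}$. Let $\ee_1,\dots,\ee_n$ be the standard basis of $\mathbb C^n$, and identify $z\in\mathbb C^n$ with $(z,0)$. The projection $\pi\colon\He^n\to\W$ is defined by $p=\pi(p)*h(p)\ee_1$. The map $(w,s)\mapsto w*s\ee_1$ is a volume preserving diffeomorphism of $\W\times\R$ onto $\He^n$, and $G*I$ denotes the image of $G\times I$. We set
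\[
D_r=B_r\cap\W,\qquad C_r=D_r*(-r,r),\qquad C_r(p)=p*C_r,\qquad\kappa=\leb^{2n}(D_1).
\]
The triangle inequality gives $B_{r/2}(p)\subset C_r(p)\subset B_{2r}(p)$. Since $h=h(p)$ on $p*D_r$ and $|C_r(p)|=2\kappa r^{2n+2}$, we also have
\begin{equation}\label{eq:base}
C_r(p)=\pi(C_r(p))*\big(h(p)-r,h(p)+r\big),\qquad \leb^{2n}\big(\pi(C_r(p))\big)=\kappa r^{2n+1}.
\end{equation}

\subsection{Perimeter and excess}

A set $E\subset\He^n$, which we may assume to be Borel, has locally finite $H$-perimeter if there are a Radon measure $\mu_E$ and a horizontal unit Borel field $\nu_E$ such that
\begin{equation}\label{eq:GG}
\int_E V\zeta\,dx=-\int\zeta\,\langle V,\nu_E\rangle\,d\mu_E
\end{equation}
for all $\zeta\in C^1_c(\He^n)$ and all left invariant horizontal fields $V$. The measure $\mu_E$ is a positive dimensional multiple of the restriction of $\haus^{2n+1}$ to the reduced boundary $\de^*E$, see~\cite{FSS01}. For two such sets $E$ and $F$, by~\cite[Corollary~2.6]{AS},
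\begin{equation}\label{eq:locality}
\nu_E=\pm\nu_F\qquad\haus^{2n+1}\text{-a.e. on }\de^*E\cap\de^*F.
\end{equation}

Let $E^{\mathrm{int}}$ be the union of the balls $B$ with $|B\setminus E|=0$, and $E^{\mathrm{ext}}$ the union of those with $|B\cap E|=0$. These two open sets are disjoint, and $\de E$ denotes the complement of their union.

With $\nu=-X_1$, the excess and the measure $\sigma$ are defined by
\[
\exc(p,r)=\frac1{r^{2n+1}}\int_{C_r(p)}\frac{|\nu_E-\nu|^2}2\,d\mu_E,\qquad
\sigma(A)=\int_A|\nu_E-\nu|\,d\mu_E.
\]

\subsection{Perimeter minimizers}

A set $E$ of locally finite $H$-perimeter is a $(\Lambda,r_0)$-minimizer in an open set $\Omega$ if
\[
\mu_E(B_r(p))\le\mu_F(B_r(p))+\Lambda|E\bigtriangleup F|
\]
whenever $r<r_0$ and $E\bigtriangleup F\Subset B_r(p)\Subset\Omega$. Minimizers of the $H$-perimeter are the case $\Lambda=0$, $r_0=\infty$, in which we read $\Lambda r_0=0$. The following estimates are standard, see~\cite[Theorem~4.1 and Corollary~4.2]{MV} and~\cite[Theorem~2.2]{PSV}.

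\begin{theorem}[Density estimates]\label{th:density}
Let $E$ be a $(\Lambda,r_0)$-minimizer in $\Omega$ with $\Lambda r_0\le1$. If $p\in\de E$, $B_{r_0}(p)\subset\Omega$ and $0<r<r_0$, then
\begin{equation}\label{eq:density}
|B_r(p)\cap E|\gtrsim r^{2n+2},\qquad|B_r(p)\setminus E|\gtrsim r^{2n+2},\qquad\mu_E(B_r(p))\lesssim r^{2n+1}.
\end{equation}
Moreover, $\haus^{2n+1}(\Omega\cap\de E\setminus\de^*E)=0$.
\end{theorem}

We shall work under the hypothesis
\begin{equation}\tag{H}\label{H}
E\text{ is a $(\Lambda,r_0)$-minimizer in }C_{5124},\qquad\Lambda r_0\le1,\qquad r_0>5124,\qquad0\in\de E,
\end{equation}
and we then write $M=C_1\cap\de E$ and $\exc=\exc(0,5124)$. For $p,q\in M$ we have $d(p,q)<4$ and $B_{2560}(p)\subset B_{2562}\subset C_{5124}$. As $E$ is also a $(\Lambda,2560)$-minimizer, \eqref{eq:density} holds for all $p\in M$ and $r<2560$. For such $p$ and $r$, the Cauchy--Schwarz inequality gives
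\begin{equation}\label{eq:CS}
\sigma(B_r(p))\lesssim s^{2n+1}\,\exc(p,s)^{1/2}\qquad\text{for all }s\ge2r.
\end{equation}

\subsection{Intrinsic Lipschitz functions}

Given $\phi\colon\W\to\R$, put $\Phi(w)=w*\phi(w)\ee_1$, $\gr(\phi|_G)=\Phi(G)$ and $\gr(\phi)=\Phi(\W)$. The intrinsic Lipschitz constant $\Lip_H(\phi)$ is the least $L$ such that
\[
|h(p)-h(q)|\le L\,\|\pi(q^{-1}*p)\|\qquad\text{for all }p,q\in\gr(\phi).
\]
When it is finite, $\phi$ is continuous, and its intrinsic gradient is the distribution
\[
\nabla^\phi\phi=\big(X_2\phi,\dots,X_n\phi,\ \de_{y_1}\phi-2\de_t(\phi^2),\ Y_2\phi,\dots,Y_n\phi\big).
\]
The next statement collects Theorem~1.6, Corollary~4.2 and Proposition~4.4 of~\cite{CMPS14}.

\begin{theorem}[Area formula]\label{th:area}
If $\Lip_H(\phi)\le1$, then $\|\nabla^\phi\phi\|_{L^\infty(D_1)}\lesssim\Lip_H(\phi)$. The epigraph $F=\{w*s\ee_1:s>\phi(w)\}$ has locally finite $H$-perimeter, and $\de^*F=\gr(\phi)$ up to an $\haus^{2n+1}$-null set. For Borel sets $G\subset D_1$ and a.e.\ in $D_1$, respectively,
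\[
\mu_F(\Phi(G))=\int_G\sqrt{1+|\nabla^\phi\phi|^2}\,d\leb^{2n},\qquad
\nu_F\circ\Phi=\frac{(1,-\nabla^\phi\phi)}{\sqrt{1+|\nabla^\phi\phi|^2}}.
\]
\end{theorem}

\section{Two-point height estimate}\label{sec:height}

Here we establish~\eqref{eq:intro}. The excess is not assumed to be small.

\begin{theorem}\label{th:two}
There is a constant $c_0(n)>0$ such that, under~\eqref{H}, for all $p,q\in M$,
\[
|h(p)-h(q)|\le c_0(n)\int_{|h(p)-h(q)|}^{64\,d(p,q)}\big(\exc(p,s)^{1/2}+\exc(q,s)^{1/2}\big)\,ds.
\]
\end{theorem}

The proof uses two lemmas, valid for any set $E$ of locally finite $H$-perimeter and any ball $B_r(p)$. The first says that few points leave $E$ under a right translation that does not raise the height. It is the only place where $n\ge2$ is needed.

\begin{lemma}\label{lem:translation}
If $g\in B_{2r}$ and $h(g)\le0$, then
\[
\big|\{x\in B_r(p)\cap E:x*g\notin E\}\big|\le6r\,\sigma(B_{7r}(p)).
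\]
\end{lemma}

\begin{proof}
Write $g=(z,t)$ and choose $a,b\in\R$ with $|a|=|b|$ and $-4ab=t$. Then
\[
g=z*(a\ee_2)*(ib\ee_2)*(-a\ee_2)*(-ib\ee_2).
\]
Thus $0$ is joined to $g$ by a curve $\gamma\colon[0,\ell]\to\He^n$ of length $\ell=|z|+2|t|^{1/2}<6r$ made of at most five arcs. Each arc is an integral curve of a left invariant horizontal unit field $V$, and $\langle V,\nu\rangle\ge0$ because $h(g)\le0$.

Let $\zeta\in C^1_c(B_r(p))$ with $0\le\zeta\le1$, and set $\zeta_s(x)=\zeta(x*\gamma(s)^{-1})$. This function is supported in $B_{7r}(p)$. Along each arc $\zeta_{s+\eps}(x)=\zeta_s(x*\exp(-\eps V))$, so $\de_s\zeta_s=-V\zeta_s$. By~\eqref{eq:GG},
\[
-\frac d{ds}\int_E\zeta_s\,dx=-\int\zeta_s\langle V,\nu_E\rangle\,d\mu_E
\le\int\zeta_s\langle V,\nu-\nu_E\rangle\,d\mu_E\le\sigma(B_{7r}(p)).
\]
Integrating in $s$ and using the right invariance of the volume, we get
\[
\int\zeta(x)\big(\chi_E(x)-\chi_E(x*g)\big)\,dx\le6r\,\sigma(B_{7r}(p)).
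\]
Taking the supremum over $\zeta$ proves the lemma.
\end{proof}

The second lemma comes from integrating in $g$. We write $\theta(A)=|A\cap E|/|A|$.

\begin{lemma}\label{lem:compare}
Let $A,A'\subset B_r(p)$ be nonempty open sets.
\begin{enumerate}
\item[(i)] If $\inf_Ah\ge\sup_{A'}h$, then
\[
|A\cap E|\,|A'\setminus E|\lesssim r^{2n+3}\sigma(B_{7r}(p)).
\]
\item[(ii)] If $A=G*I$ and $A'=G'*I$, with $G,G'\subset\W$ and $I$ an interval of length $\tau$, then
\[
\tau\,\leb^{2n}(G)\,\leb^{2n}(G')\,|\theta(A)-\theta(A')|\lesssim r^{2n+2}\sigma(B_{7r}(p)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega(g)$ be the volume estimated in Lemma~\ref{lem:translation}.

(i) For $x\in A$ and $x'\in A'$, the element $g=x^{-1}*x'$ lies in $B_{2r}\cap\{h\le0\}$. Changing variables from $x'$ to $g$, we find
\[
|A\cap E|\,|A'\setminus E|\le\int_{B_{2r}\cap\{h\le0\}}\omega(g)\,dg\lesssim r^{2n+3}\sigma(B_{7r}(p)).
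\]

(ii) By symmetry, assume $\theta(A)\ge\theta(A')$. The left-hand side then equals
\[
\int_I\int_G\int_{G'}\big(\chi_E(w*s\ee_1)-\chi_E(w'*s\ee_1)\big)\,dw'\,dw\,ds.
\]
For fixed $x=w*s\ee_1\in A$, the map $w'\mapsto g=x^{-1}*w'*s\ee_1$ sends $G'$ into $D_{2r}$. It preserves $\leb^{2n}$, being a translation of $\W\equiv\R^{2n}$ composed with a shear in the $t$ variable. Hence the integral is at most
\[
\int_{D_{2r}}\omega(g)\,d\leb^{2n}(g)\lesssim r^{2n+2}\sigma(B_{7r}(p)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
We may assume that $h(p)-h(q)=3\tau>0$. Let $I=(h(q)+\tau,h(p)-\tau)$, an interval of length $\tau$, and let $r_k=2^k\tau$. Since $d(p,q)\ge3\tau$, there is $N\ge1$ with $r_N\le d(p,q)<2r_N$. For $\xi\in\{p,q\}$ and $1\le k\le N$, define
\[
S_k(\xi)=C_{r_k}(\xi)\cap\{h\in I\},\qquad a_k(\xi)=r_k^{-2n}\,\sigma(B_{28r_k}(\xi)).
\]
As $r_k\ge2\tau$, \eqref{eq:base} shows that $S_k(\xi)$ has the form $G*I$ with $\leb^{2n}(G)=\kappa r_k^{2n+1}$. Below, Lemma~\ref{lem:compare} is always applied in a ball $B_{4r_k}(\xi)$.

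The ball $B_\tau(p)$ lies above $S_1(p)$, and $B_\tau(q)$ lies below $S_1(q)$. By~\eqref{eq:density}, both $|B_\tau(p)\cap E|$ and $|B_\tau(q)\setminus E|$ are $\gtrsim\tau^{2n+2}$. Therefore Lemma~\ref{lem:compare}(i) gives
\[
1-\theta(S_1(p))\lesssim\frac{a_1(p)}\tau,\qquad\theta(S_1(q))\lesssim\frac{a_1(q)}\tau.
\]
Next, note that $S_N(q)\subset B_{2r_N}(q)\subset B_{4r_N}(p)$. Lemma~\ref{lem:compare}(ii) gives
\[
|\theta(S_N(p))-\theta(S_N(q))|\lesssim\frac{a_N(p)}\tau,\qquad
|\theta(S_k(\xi))-\theta(S_{k-1}(\xi))|\lesssim\frac{a_k(\xi)}\tau\quad(2\le k\le N).
\]
Adding these inequalities along the chain $S_1(p),\dots,S_N(p),S_N(q),\dots,S_1(q)$, we obtain
\begin{equation}\label{eq:chain}
\tau\lesssim\sum_{k=1}^N\big(a_k(p)+a_k(q)\big).
\end{equation}
Finally, averaging~\eqref{eq:CS} over $s\in(56r_k,64r_k)$ yields
\[
a_k(\xi)\lesssim\int_{56r_k}^{64r_k}\exc(\xi,s)^{1/2}\,ds.
\]
These intervals are disjoint and lie in $(3\tau,64\,d(p,q))$, so~\eqref{eq:chain} proves the theorem.
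\end{proof}

\begin{corollary}[Height bound]\label{cor:height}
Under~\eqref{H}, we have $\sup_M|h|\lesssim\exc^{\frac1{2n+1}}$. Moreover, there is $\eps_1(n)\in(0,1]$ such that $\pi(M)=D_1$ whenever $\exc\le\eps_1(n)$.
\end{corollary}

\begin{proof}
For $\xi\in M$ and $s<256$ we have $C_s(\xi)\subset C_{5124}$, so $\exc(\xi,s)\lesssim s^{-2n-1}\exc$. If $p\in M$ and $h(p)\ne0$, Theorem~\ref{th:two} with $q=0$ gives
\[
|h(p)|\lesssim\exc^{1/2}\int_{|h(p)|}^\infty s^{-n-\frac12}\,ds\lesssim\exc^{1/2}\,|h(p)|^{\frac12-n},
\]
that is, $|h(p)|^{2n+1}\lesssim\exc$.

For small $\exc$, the connected sets $A^+=D_1*(\frac12,1)$ and $A^-=D_1*(-1,-\frac12)$ thus miss $\de E$, and each lies in $E^{\mathrm{int}}$ or in $E^{\mathrm{ext}}$. Suppose that $A^+\subset E^{\mathrm{int}}$ or $A^-\subset E^{\mathrm{ext}}$, and apply Lemma~\ref{lem:compare}(i) in $B_2$ to the pair $(A^+,B_{1/2})$ or $(B_{1/2},A^-)$, respectively. By~\eqref{eq:density} and~\eqref{eq:CS} we get $1\lesssim\sigma(B_{14})\lesssim\exc^{1/2}$, which is false for small $\exc$. Hence, for each $w\in D_1$, the segment $\{w\}*(-1,1)$ meets both $E^{\mathrm{int}}$ and $E^{\mathrm{ext}}$, and so it meets $\de E$.
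\end{proof}

\section{Intrinsic Lipschitz approximation}\label{sec:approx}

We now prove an approximation theorem in which the threshold $\eta$ on the excess is a free parameter. The results of the Introduction will be special cases.

\begin{theorem}\label{th:main}
There is $\delta_1(n)>0$ for which the following holds. Assume~\eqref{H} and $\exc\le\eps_1(n)$, let $0<\eta\le\delta_1(n)$, and set
\[
M^\eta=\Big\{q\in M:\sup_{0<s<256}\exc(q,s)\le\eta\Big\}.
\]
Then there are $\phi\colon\W\to\R$ and a Borel set $K\subset D_1$ such that, with $\Gamma=\gr(\phi|_{D_1})$,
\begin{gather}
\sup_\W|\phi|\lesssim\exc^{\frac1{2n+1}},\qquad\Lip_H(\phi)\le\sqrt{\eta/\delta_1(n)},\qquad M^\eta\subset M\cap\Gamma,\label{eq:main1}\\
\gr(\phi|_K)=\de E\cap\big(K*(-1,1)\big),\label{eq:main2}\\
\leb^{2n}(D_1\setminus K)+\haus^{2n+1}(M\bigtriangleup\Gamma)\lesssim\exc/\eta,\label{eq:main3}\\
\int_{D_1}|\nabla^\phi\phi|^2\,d\leb^{2n}\lesssim\exc.\label{eq:main4}
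\end{gather}
\end{theorem}

\begin{proof}
We construct $\phi$, then $K$, and then estimate the energy.

\medskip

\textit{Step~1: the function $\phi$}. Let $\delta_1(n)=(256\,c_0(n))^{-2}$ and $L=128\,c_0(n)\sqrt\eta\le\frac12$. Since $64\,d(p,q)<256$ for $p,q\in M$, Theorem~\ref{th:two} gives
\[
|h(p)-h(q)|\le L\,d(p,q)\qquad\text{for all }p,q\in M^\eta.
\]
Let $m=\sup_M|h|$, and let $u\colon\He^n\to[-m,m]$ be the truncation at the levels $\pm m$ of
\[
x\mapsto\inf_{q\in M^\eta}\big(h(q)+L\,d(x,q)\big),
\]
with $u=0$ if $M^\eta$ is empty. Then $u$ is $L$-Lipschitz for $d$, and $u=h$ on $M^\eta$. For each $w\in\W$, the map $s\mapsto u(w*s\ee_1)$ is a contraction of $\R$; we define $\phi(w)$ as its fixed point. Thus $|\phi|\le m$ and $\gr(\phi)=\{u=h\}\supset M^\eta$. For $p,q\in\gr(\phi)$,
\[
|h(p)-h(q)|\le L\,d(p,q)\le L\,\|\pi(q^{-1}*p)\|+\tfrac12|h(p)-h(q)|,
\]
so $\Lip_H(\phi)\le2L=\sqrt{\eta/\delta_1(n)}$. Together with Corollary~\ref{cor:height}, this proves~\eqref{eq:main1}. By Theorem~\ref{th:area}, we also have $|\nabla^\phi\phi|^2\lesssim\eta\lesssim1$ a.e.\ in $D_1$.

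\medskip

\textit{Step~2: the set $K$}. For each $q\in M\setminus M^\eta$ there is $s\in(0,256)$ with $\exc(q,s)>\eta$. By the $5r$-covering lemma, we can select at most countably many such pairs $(q_i,s_i)$ so that the balls $B_{2s_i}(q_i)$ are disjoint and $U=\bigcup_iB_{10s_i}(q_i)$ contains $M\setminus M^\eta$. The cylinders $C_{s_i}(q_i)$ are then disjoint subsets of $C_{5124}$, whence $\sum_is_i^{2n+1}\lesssim\exc/\eta$. By~\eqref{eq:density}, and by~\eqref{eq:base} applied to $C_{20s_i}(q_i)\supset B_{10s_i}(q_i)$,
\begin{equation}\label{eq:U}
\mu_E(U)+\leb^{2n}(\pi(U))\lesssim\sum_is_i^{2n+1}\lesssim\exc/\eta.
\end{equation}

Set $K=D_1\setminus\pi(U)$, which is a Borel set because $\pi(U)$ is open. For $w\in K$, the set $M\cap\pi^{-1}(w)$ is nonempty by Corollary~\ref{cor:height} and is contained in $M^\eta\subset\Gamma$. It therefore equals $\{\Phi(w)\}$, which proves~\eqref{eq:main2}. Moreover,
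\[
M\setminus\Gamma\subset M\cap U,\qquad\Gamma\setminus M\subset\Phi(D_1\setminus K).
\]
By Theorem~\ref{th:density}, the first inclusion gives $\haus^{2n+1}(M\setminus\Gamma)\lesssim\mu_E(U)$. By Theorem~\ref{th:area}, the second gives $\haus^{2n+1}(\Gamma\setminus M)\lesssim\leb^{2n}(D_1\setminus K)$. Now~\eqref{eq:main3} follows from~\eqref{eq:U}.

\medskip

\textit{Step~3: the energy}. Let $F$ be the epigraph of $\phi$. On $\Phi(K)\subset M\cap\Gamma$ the measures $\mu_E$ and $\mu_F$ agree, and $\nu_E=\pm\nu_F$ a.e.\ by~\eqref{eq:locality}. Keeping only the components of $\nu_E-\nu$ orthogonal to $X_1$, we get from Theorem~\ref{th:area}
\[
\int_K|\nabla^\phi\phi|^2\,d\leb^{2n}\lesssim\int_K\frac{|\nabla^\phi\phi|^2}{\sqrt{1+|\nabla^\phi\phi|^2}}\,d\leb^{2n}
\le\int_{\Phi(K)}|\nu_E-\nu|^2\,d\mu_E\lesssim\exc.
\]
On the rest of the disk, by~\eqref{eq:main3},
\[
\int_{D_1\setminus K}|\nabla^\phi\phi|^2\,d\leb^{2n}\lesssim\eta\,\leb^{2n}(D_1\setminus K)\lesssim\exc.
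\]
The sum of the two estimates is~\eqref{eq:main4}.
\end{proof}

The next statement includes Theorems~3.1 and~5.1 and Corollary~5.5 of~\cite{MS}.

\begin{corollary}\label{cor:final}
The conclusions of Theorems~\ref{th:first} and~\ref{th:second} hold for every set $E$ satisfying~\eqref{H} and $\exc\le\eps_1(n)$.
\end{corollary}

\begin{proof}
For Theorem~\ref{th:first}, take $\eta=\delta_1(n)$ in Theorem~\ref{th:main}. For Theorem~\ref{th:second}, note that $(\de E\bigtriangleup\gr(\phi))\cap C_1\subset M\bigtriangleup\Gamma$, and take $\eta=\delta_1(n)\,\exc^{2\alpha}$ if $\exc>0$. This is allowed because $\exc\le1$. If $\exc=0$, take $\eta=\delta_1(n)$: then $\phi=0$ by~\eqref{eq:main1}, and the remaining assertions follow from~\eqref{eq:main2} and~\eqref{eq:main3}.
\end{proof}

\begin{remark}
We selected the good points on $\de E$ and projected them only afterwards, so that we needed the measure of $\pi(C_s(p))$ but not its shape. The shape is not that of a disk when $p\notin\W$ and $s$ is small. For $p=a\ee_1$, the set $\pi(C_s(p))$ contains $(\frac{is}2\ee_1,-2as)$, which lies outside $D_{2s}$ if $s<|a|/2$. In particular the inclusion $\pi(C_s(p))\subset\pi(p)*D_{2s}$, used in the proof of Theorem~5.1 in the arXiv version of~\cite{MS}, fails in general. By Corollary~\ref{cor:final}, that theorem holds as stated.
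\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
L.~Ambrosio and M.~Scienza, \emph{Locality of the perimeter in Carnot groups and chain rule}, Ann. Mat. Pura Appl. (4) \textbf{189} (2010), 661--678.

\bibitem{CMPS14}
G.~Citti, M.~Manfredini, A.~Pinamonti, and F.~Serra Cassano, \emph{Smooth approximation for intrinsic Lipschitz functions in the Heisenberg group}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 1279--1308.

\bibitem{CMPS16}
G.~Citti, M.~Manfredini, A.~Pinamonti, and F.~Serra Cassano, \emph{Poincar\'e-type inequality for Lipschitz continuous vector fields}, J. Math. Pures Appl. (9) \textbf{105} (2016), 265--292.

\bibitem{DS}
C.~De Lellis and E.~Spadaro, \emph{Regularity of area minimizing currents I: gradient $L^p$ estimates}, Geom. Funct. Anal. \textbf{24} (2014), 1831--1884.

\bibitem{DL}
D.~Di Donato and E.~Le Donne, \emph{Intrinsically Lipschitz sections and applications to metric groups}, arXiv:2205.02086.

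\bibitem{FSS01}
B.~Franchi, R.~Serapioni, and F.~Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. \textbf{321} (2001), 479--531.

\bibitem{FSS06}
B.~Franchi, R.~Serapioni, and F.~Serra Cassano, \emph{Intrinsic Lipschitz graphs in Heisenberg groups}, J. Nonlinear Convex Anal. \textbf{7} (2006), 423--441.

\bibitem{HK}
P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{Maggi}
F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics, vol.~135, Cambridge University Press, 2012.

\bibitem{McS}
E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{M14}
R.~Monti, \emph{Lipschitz approximation of $\mathbb H$-perimeter minimizing boundaries}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 171--198.

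\bibitem{MS}
R.~Monti and G.~Stefani, \emph{Improved Lipschitz approximation of $H$-perimeter minimizing boundaries}, J. Math. Pures Appl. (9) \textbf{108} (2017), 372--398. Statement numbers refer to arXiv:1612.00263.

\bibitem{MV}
R.~Monti and D.~Vittone, \emph{Height estimate and slicing formulas in the Heisenberg group}, Anal. PDE \textbf{8} (2015), 1421--1454.

\bibitem{NY}
A.~Naor and R.~Young, \emph{Vertical perimeter versus horizontal perimeter}, Ann. of Math. (2) \textbf{188} (2018), 171--279.

\bibitem{PSV}
A.~Pinamonti, G.~Stefani, and S.~Verzellesi, \emph{Lipschitz approximation of almost $\mathbb G$-perimeter minimizing boundaries in plentiful groups}, arXiv:2312.15473.

\bibitem{Var}
N.~Th. Varopoulos, \emph{Fonctions harmoniques sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 519--521.

\bibitem{Ver}
S.~Verzellesi, \emph{Blow-ups and rectifiability of sets of finite perimeter in Carnot groups}, arXiv:2612.39469.

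\bibitem{Vit}
D.~Vittone, \emph{Lipschitz graphs and currents in Heisenberg groups}, Forum Math. Sigma \textbf{10} (2022), e6.

\end{thebibliography}

\end{document}
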